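\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Cohomological length and dimension functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ob}{\operatorname{\mathsf{Ob}}}
\newcommand{\Ab}{\operatorname{\mathsf{Ab}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\renewcommand{\Im}{\operatorname{\mathsf{Im}}}
\newcommand{\Ker}{\operatorname{\mathsf{Ker}}}
\newcommand{\Coker}{\operatorname{\mathsf{Coker}}}
\newcommand{\length}{\operatorname{\mathsf{length}}}
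\newcommand{\rk}{\operatorname{\mathsf{rk}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\def\Si{\Sigma}
\def\la{\lambda}
\def\e{\varepsilon}
\def\A{{\mathsf A}}
\def\B{{\mathsf B}}
\def\C{{\mathsf C}}
\def\E{{\mathsf E}}
\def\K{{\mathsf K}}
\def\M{{\mathsf M}}
\def\Sc{{\mathsf S}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\bbF{{\mathbb F}}
\def\bbN{{\mathbb N}}
\def\bbQ{{\mathbb Q}}
\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}

\begin{document}

\begin{abstract}
Krause's correspondence between length functions on a triangulated category
and endofinite cohomological functors assumes that each function vanishes on
some suspension of each object. We remove this hypothesis and allow real
values. In the integer valued case we obtain a decomposition theorem and
determine all decompositions of a given function. In the real valued case we
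characterise the von Neumann dimensions of cohomological functors and show to
what extent they determine the functor. As a by-product, every Sylvester rank
function on an algebra over a field comes from a von Neumann regular ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix an essentially small triangulated category $\C$, and write $\Si$ for its
suspension. Suppose that the values of a cohomological functor $H$ on $\C$
can be measured, either by a composition length or by a real valued
dimension. This produces a function $\chi\colon\Ob\C\to\bbR$ and two
problems:
\begin{itemize}
\item[--] describe the functions which arise in this way, and
\item[--] decide how much of $H$ is determined by $\chi$.
\end{itemize}

For composition lengths these problems were posed by Krause \cite{Kr}, who
solved them under the following hypothesis:
\begin{equation}\tag{V}\label{eq:V}
\text{every object has a suspension $\Si^nC$, $n\in\bbZ$, on which $\chi$
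vanishes.}
\end{equation}
The functions are then described by inequalities along exact triangles. Each
is uniquely a locally finite sum of irreducible ones, and these correspond to
indecomposable endofinite functors \cite[Theorem~1.4]{Kr}.

At the other extreme are the \emph{rank functions} of Chuang and Lazarev
\cite{CL}. These are the $\Si$-invariant functions
$\rho\colon\Ob\C\to\bbR_{\ge0}$ that are additive on direct sums and satisfy
$\rho(B)\le\rho(A)+\rho(C)$ for every exact triangle $A\to B\to C\to$. Conde,
Gorsky, Marks and Zvonareva \cite{CGMZ} proved the analogue of Krause's
theorem for integral rank functions. The two classes share only the zero
function; see \cite[\S7.3]{Br} for a comparison. Both theories depend on a
canonical extension of $\chi$ to the abelianisation of $\C$. For a general
function satisfying the inequalities along triangles, an extension need not
exist and need not be unique.

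In this note we treat both problems with no vanishing or invariance
hypothesis, and for arbitrary real values. The first step is to replace
triangles by complexes. For a bounded complex $X$ of objects in $\C$, let
$\cH_i(X)\colon\C^\op\to\Ab$ be the $i$th homology of the complex of functors
$\Hom(-,X)$. All functions on objects are assumed to be constant on
isomorphism classes.

\begin{defn}\label{de:coh}
We call $\chi\colon\Ob\C\to\bbR$ \emph{cohomological} if it is additive on
direct sums and
\[\sum_i(-1)^i\chi(X_i)\ge0\]
for every bounded complex $X$ such that $\bigoplus_{i\text{ odd}}\cH_i(X)$ is
isomorphic to a direct summand of $\bigoplus_{i\text{ even}}\cH_i(X)$.

Such a function is \emph{reduced} if it cannot be written as a sum
$\chi'+\chi''$ of cohomological functions with $\chi'\Si^2=\chi'\neq0$. It is
\emph{irreducible} if it is non-zero, takes values in $\bbN$, and is not a
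sum of two non-zero cohomological functions with values in $\bbN$.
\end{defn}

For integer valued functions satisfying \eqref{eq:V} this is equivalent to
the definition in \cite{Kr}, and all these functions are reduced; see
Remark~\ref{re:krause}.

A cohomological functor $H\colon\C^\op\to\Ab$ is \emph{endofinite} if
\[\chi_H(C)=\length_{\End(H)}H(C)\]
is finite for every object $C$. No vanishing is required. Such a functor is
an essentially unique direct sum of indecomposable ones \cite{CB94b}. Let
$\cI$ be the set of isomorphism classes of indecomposable endofinite
cohomological functors; the suspension acts on it by $H\mapsto H\Si$. A sum of
functions is \emph{locally finite} if only finitely many terms are non-zero
on each object. An \emph{Euler characteristic} is a function given by a
homomorphism $K_0(\C)\to\bbR$.

Here is our main result for integer values. Like Krause's theorem, it rests
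on work of Crawley-Boevey \cite{CB94a}.

\begin{thm}\label{th:int}
Let $\C$ be an essentially small triangulated category.
\begin{enumerate}
\item A function $\chi\colon\Ob\C\to\bbN$ is cohomological if and only if it
is a locally finite sum $\sum_{H\in\cI}a_H\chi_H$ with real coefficients
$a_H\ge0$. The numbers $a_H+a_{H\Si}$ are then integers.
\item Two locally finite sums $\sum a_H\chi_H$ and $\sum b_H\chi_H$ with
non-negative real coefficients differ by an Euler characteristic if and only
if
\[a_H+a_{H\Si}=b_H+b_{H\Si}\qquad\text{for all }H\in\cI.\]
They are equal precisely when, in addition, they agree on a set of generators
of $K_0(\C)$.
\item The function in \textup{(1)} is reduced if and only if every
$\Si^2$-orbit in $\cI$ contains some $H$ with $a_H=0$. In that case the
coefficients are integers, and they are determined by $\chi$.
\item A reduced cohomological function $\Ob\C\to\bbN$ has exactly one
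expression as a locally finite sum of irreducible functions. The map
$H\mapsto\chi_H$ is a bijection from $\{H\in\cI\mid H\Si^2\not\cong H\}$ onto
the set of irreducible reduced functions.
\end{enumerate}
\end{thm}

In particular, $\chi_H=\chi_{H'}$ forces $H'\cong H$ or $H'\cong H\Si$ for
all $H,H'\in\cI$. For representable functors on a category with
Auslander--Reiten triangles, the special role of even periods was observed by
Webb \cite{We}.

\begin{cor}\label{co:length}
Let $\chi\colon\Ob\C\to\bbN$ be a function.
\begin{enumerate}
\item There are a ring $k$ and a cohomological functor
$H\colon\C^\op\to\Mod k$ with $\chi=\length_kH$ if and only if $\chi$ is a sum
as in Theorem~\textup{\ref{th:int}(1)} with integer coefficients.
\item Suppose that $K_0(\C)$ has finite rank. Then $\chi$ is cohomological if
and only if $N\chi$ has the form $\length_kH$ for some integer $N\ge1$.
\end{enumerate}
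\end{cor}

Without reducedness both integrality and uniqueness fail, already for perfect
complexes over a power series ring. There the number $N$ is unbounded, and
deciding whether $N=1$ is possible includes the subset sum problem; see
Example~\ref{ex:dvr}.

We turn to real values, where composition length is replaced by dimension in
the sense of von Neumann.

\begin{defn}
A \emph{dimension category} is an essentially small abelian category $\Sc$ in
which all short exact sequences split, together with a function
$\dim\colon\Ob\Sc\to\bbR_{\ge0}$ that is additive on direct sums and vanishes
only on zero objects. Two functors $H_1,H_2$ from the same category to
dimension categories $\Sc_1,\Sc_2$ are \emph{equivalent} if
$G_1H_1\cong G_2H_2$ for some additive dimension preserving functors
$G_i\colon\Sc_i\to\Sc$ into a third dimension category.
\end{defn}

The basic example is the category of finitely generated projective modules
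over a von Neumann regular ring with a faithful rank function. Equivalence is
the analogue of isomorphism after an extension of scalars. We write $C/n$ for
the cone of $n\cdot\id_C$.

\begin{thm}\label{th:real}
Let $\C$ be an essentially small triangulated category.
\begin{enumerate}
\item A function $\chi\colon\Ob\C\to\bbR$ equals $\dim H$ for a cohomological
functor $H$ from $\C^\op$ to a dimension category if and only if $\chi$ is
cohomological and $\chi(C/p^2)=\chi(C/p)$ for all objects $C$ and all primes
$p$.
\item For two such functors, $\dim H_1-\dim H_2$ is an Euler characteristic
if and only if $H_1\oplus H_1\Si$ and $H_2\oplus H_2\Si$ are equivalent.
\item If $\dim H_1=\dim H_2$ and this function is reduced, then $H_1$ and
$H_2$ are equivalent.
\end{enumerate}
\end{thm}

The condition on primes holds automatically when $\C$ is linear over a field.
The theorem is deduced in \S\ref{se:real} from a result on abelian
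categories, which also has the following consequence.

\begin{cor}\label{co:syl}
A Sylvester matrix rank function $\rk$ on a ring $R$ is the pullback of a
Sylvester matrix rank function along a homomorphism from $R$ to a von Neumann
regular ring if and only if $\rk(p^2\cdot1_R)=\rk(p\cdot1_R)$ for all primes
$p$. In particular, this holds for every Sylvester matrix rank function on an
algebra over a field.
\end{cor}

For algebras over a field and values in $\frac1n\bbZ$ this is a theorem of
Schofield \cite[Chap.~7]{Sc}, who also proved an amalgamation result for
homomorphisms to simple artinian rings. The question for real values is
raised by Jaikin-Zapirain in \cite[\S5]{Ja}, and some classes of rings are
treated in \cite{JL}. We know of no earlier answer in general.

Finally, we measure how far the triangles alone are from describing
cohomological functions. Let $\cdots\to X_0\to X_1\to X_2\to\cdots$ be the
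sequence obtained by rotating an exact triangle $X_0\to X_1\to X_2\to$. A
segment of it has homology only at its ends. So every cohomological function
satisfies the \emph{Morse inequalities}
\begin{equation}\tag{M}\label{eq:M}
\sum_{i=0}^{2n}(-1)^i\chi(X_i)\ge0\qquad\text{for all exact triangles and all
}n\ge0.
\end{equation}

\begin{thm}\label{th:morse}
Let $\chi\colon\Ob\C\to\bbR$ be additive on direct sums and satisfy
\eqref{eq:M}. Then $\chi$ is the sum of a cohomological function and an Euler
characteristic. The function $\chi$ is itself cohomological in each of the
following cases:
\begin{enumerate}
\item $K_0(\C)$ is a torsion group;
\item $\chi\Si^d=\chi$ for some odd $d\ge1$;
\item $\inf_{n\in\bbZ}\chi(\Si^nC)=0$ for every object $C$.
\end{enumerate}
In the last case $\chi$ is reduced.
\end{thm}

Case (2) is essentially contained in \cite{CL,CGMZ}. The Euler characteristic
cannot be omitted in general, even for a quiver of type $A_3$. It follows
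that the description of $d$-periodic rank functions in terms of objects,
given in \cite[\S2.1]{CL} for $d$ odd or infinite, fails for every even $d$;
see Remark~\ref{re:CL}.

\section{Proof of the main theorem}\label{se:int}

This section contains the proofs of Theorem~\ref{th:int} and
Corollary~\ref{co:length}. The preparations are carried out for real values,
since they are needed again later.

\subsection*{The abelianisation}
Set $h_C=\Hom(-,C)$ and let $\Ab\C$ be the category of finitely presented
functors $\C^\op\to\Ab$. We use the following facts, due to Freyd
\cite[\S3]{Fr}. The category $\Ab\C$ is abelian, each $h_C$ is projective and
injective, and every object is the image of a morphism $h_f$. A cohomological
functor from $\C^\op$ to an abelian category extends to an exact functor on
$(\Ab\C)^\op$, uniquely up to isomorphism. The suspension extends to an
autoequivalence of $\Ab\C$. An exact triangle $A\to B\to C\to$ gives an exact
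sequence
\begin{equation}\label{eq:five}
0\lto F\lto h_A\lto h_B\lto h_C\lto\Si F\lto0,
\end{equation}
and every object $F$ occurs in such a sequence.

\subsection*{Additive functions}
An \emph{additive function} on an abelian category $\A$ is a function
$\la\colon\Ob\A\to\bbR_{\ge0}$ that is additive on short exact sequences. It
is \emph{faithful} if it vanishes only on zero objects. In general the
objects on which $\la$ vanishes form a Serre subcategory $\Ker\la$, and $\la$
induces a faithful additive function on $\A/\Ker\la$.

An \emph{extension} of $\chi\colon\Ob\C\to\bbR$ is an additive function $\la$
on $\Ab\C$ with $\la(h_C)=\chi(C)$ for all $C$.

\begin{prop}\label{pr:ext}
A function $\chi\colon\Ob\C\to\bbR$ is cohomological if and only if it has an
extension.
\end{prop}

\begin{proof}
For a bounded complex $X$ set $\chi(X)=\sum(-1)^i\chi(X_i)$. If $\la$ is an
extension, then $\chi(X)=\sum(-1)^i\la(\cH_i(X))$, so $\chi$ is
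cohomological.

Conversely, let $\chi$ be cohomological. Write $\A=\Ab\C$ and let
$K^\oplus(\A)$ be the Grothendieck group with respect to direct sums. The
pairs
\[\Big(\chi(X),\ \sum_i(-1)^i[\cH_i(X)]\Big)\]
form a subgroup $G$ of $\bbR\times K^\oplus(\A)$, because complexes can be
added and shifted. It contains $(\chi(C),[h_C])$ for each object $C$.

Given $C$, choose for each subobject $U\subseteq h_C$ in $\A$ an epimorphism
$h_{P_U}\to U$ and a monomorphism $h_C/U\to h_{I_U}$. For $U\subseteq W$ we
obtain a complex
\[X(U,W)\colon\quad P_U\lto C\lto I_W\]
in degrees $1,0,-1$. Its homology in degree $0$ is $W/U$. The homology in
degree $1$ depends only on $U$, and that in degree $-1$ only on $W$. We
deduce two properties of $G$.

(a) \emph{For each exact sequence $0\to F'\to F\to F''\to0$, the group $G$
contains $(0,[F]-[F']-[F''])$.} Indeed, embed $F$ into some $h_C$. The
complexes $X(0,F)\oplus X(F',F')$ and $X(0,F')\oplus X(F',F)$ have isomorphic
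terms and isomorphic homology in degrees $\pm1$. In degree $0$ their homology
is $F$ and $F'\oplus F''$, respectively.

(b) \emph{If $(t,[F])\in G$ for an object $F$, then $t\ge0$.} Let $X$ be a
complex giving this pair, with even and odd homology $\cH_+$ and $\cH_-$.
Then $\cH_+\oplus N\cong\cH_-\oplus F\oplus N$ for some $N$. Embed $N$ into a
representable functor, and add to $X$ the complex $X(0,N)$ and its shift by
one. This leaves $\chi(X)$ unchanged. It adds the same object to $\cH_+$ and
$\cH_-$, and that object has $N$ as a direct summand. So
Definition~\ref{de:coh} applies.

Now preorder $K_0(\A)$ by declaring the classes of objects to be $\ge0$. Let
$L$ be the subgroup of all differences $[h_B]-[h_C]$. If $[h_B]-[h_C]=[F]$ in
$K_0(\A)$, then $(\chi(B)-\chi(C),[F])\in G$ by (a), and $\chi(B)\ge\chi(C)$
by (b). Hence $\chi$ induces a well defined order preserving homomorphism
$L\to\bbR$.

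It remains to extend this homomorphism, which is done by the usual
Hahn--Banach argument; compare \cite{GH}. Suppose that $\la$ is an order
preserving extension to a subgroup $L'\supseteq L$, and let $x\in K_0(\A)$.
Note that $x$ lies between two elements of $L$. If $y\le mx$ and $nx\le z$
with $y,z\in L'$ and $m,n\ge1$, then $ny\le mz$, so $\la(y)/m\le\la(z)/n$.
Choose $t\in\bbR$ between all these lower and upper bounds. Then
$\la(y)+nt\ge0$ whenever $y+nx\ge0$ with $y\in L'$ and $n\in\bbZ$. Thus
$y+nx\mapsto\la(y)+nt$ is well defined and order preserving on $L'+\bbZ x$.
Zorn's lemma completes the proof.
\end{proof}

\begin{lem}\label{le:sym}
Let $\la$ and $\la'$ be extensions of $\chi$ and $\chi'$.
\begin{enumerate}
\item If $\chi$ is integer valued, then so is $\la+\la\Si$.
\item The function $\chi-\chi'$ is an Euler characteristic if and only if
$\la+\la\Si=\la'+\la'\Si$.
\item If $\chi=\chi'$ and this function is reduced, then $\la=\la'$.
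\end{enumerate}
\end{lem}

\begin{proof}
The sequence \eqref{eq:five} gives
\begin{equation}\label{eq:defect}
\la(F)+\la(\Si F)=\chi(A)-\chi(B)+\chi(C),
\end{equation}
which proves (1) and (2). In (3), the difference $\nu=\la-\la'$ satisfies
$\nu\Si=-\nu$ and is therefore $\Si^2$-invariant. Both $\nu$ and $0$ are
bounded above by $\la$. By Lemma~\ref{le:inf} they have a supremum $\nu^+$,
which is again $\Si^2$-invariant. Restricting $\la=\nu^++(\la-\nu^+)$ to $\C$
writes $\chi$ as a sum of two cohomological functions. So $\nu^+$ vanishes on
representable functors, and hence everywhere. Thus $\la\le\la'$, and equality
follows by symmetry.
\end{proof}

\subsection*{Endofinite functors}
For $H\in\cI$ the function
\[\la_H(F)=\length_{\End(H)}\Hom(F,H)\]
is an extension of $\chi_H$, and $\la_{H\Si}=\la_H\Si$. We need the following
theorem of Crawley-Boevey \cite{CB94a}; see also
\cite[Propositions~B.1 and B.2]{Kr}, where \eqref{eq:V} is not assumed.
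\emph{The map $H\mapsto\la_H$ is a bijection from $\cI$ onto the set of
irreducible integer valued additive functions on $\Ab\C$, and every integer
valued additive function is uniquely a locally finite sum of these.} Here
irreducible means non-zero and not a sum of two non-zero integer valued
additive functions.

Since every object of $\Ab\C$ embeds into a representable functor, a sum
$\sum a_H\la_H$ is locally finite if and only if $\sum a_H\chi_H$ is.

\begin{lem}\label{le:CB}
\begin{enumerate}
\item An additive function $\la$ on $\Ab\C$ that is bounded above by an
integer valued additive function is a locally finite sum $\sum a_H\la_H$ with
real $a_H\ge0$.
\item Let $J\subseteq\cI$ be such that $\sum_{H\in J}\la_H$ is locally finite.
Then there are objects $S_H$ with $\la_{H'}(S_H)=\delta_{HH'}$ for all
$H,H'\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ be an integer valued additive function. Every object of
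$(\Ab\C)/\Ker\psi$ has finite length. For a simple object $S$ of this
category let $[-:S]$ be the Jordan--H\"older multiplicity. An additive
function $\la\le\psi$ descends to the quotient, so $\la=\sum_S\la(S)[-:S]$.
This formula also shows that each $[-:S]$ is irreducible, and (1) follows.
For (2) take $\psi=\sum_{H\in J}\la_H$. By the uniqueness in Crawley-Boevey's
theorem, the $\la_H$ with $H\in J$ are exactly the functions $[-:S]$.
\end{proof}

Part (2) allows us to compare coefficients in equations and inequalities
between locally finite sums of the $\la_H$. It also shows that an integer
valued sum has integer coefficients.

\subsection*{Integer values}

\begin{proof}[Proof of Theorem~\ref{th:int}]
(1) A locally finite sum $\sum a_H\chi_H$ has the extension $\sum a_H\la_H$
and is therefore cohomological. Conversely, a cohomological function
$\chi\colon\Ob\C\to\bbN$ has an extension by Proposition~\ref{pr:ext}. Any
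extension $\la$ is bounded by $\la+\la\Si$, which is integer valued. So
$\la=\sum a_H\la_H$ by Lemma~\ref{le:CB}. The coefficient of $\la_{H\Si}$ in
$\la+\la\Si$ is $a_H+a_{H\Si}$, and this is therefore an integer.

(2) Apply Lemma~\ref{le:sym}(2) and compare coefficients.

(3) By (1) we have $a_{H\Si^2}-a_H\in\bbZ$. So $a$ attains a minimum $c$ on
each $\Si^2$-orbit $O$. If $c>0$, then $c\sum_{H\in O}\chi_H$ is a non-zero
$\Si^2$-invariant summand of $\chi$. For reduced $\chi$ it follows that $a$
has a zero on every orbit, and that all $a_H$ are integers.

Now suppose that $a$ has a zero on every $\Si^2$-orbit, and let
$\chi=\sum b_H\chi_H$ with $b_H\ge0$. By (2), the family $b-a$ changes sign
under $\Si$. It is therefore constant on $\Si^2$-orbits, and evaluating at the
zeros of $a$ gives $b-a\ge0$. The change of sign then forces $b=a$. By the
proof of (1), $\sum a_H\la_H$ is the only extension of $\chi$.

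To see that $\chi$ is reduced, let $\chi=\chi'+\chi''$ with
$\chi'\Si^2=\chi'$, and choose extensions $\la'$ and $\la''$. Both
$\la'+\la''$ and $\la'\Si^2+\la''$ extend $\chi$, so $\la'\Si^2=\la'$. By
Lemma~\ref{le:CB} we have $\la'=\sum a'_H\la_H$, where $0\le a'\le a$ and
$a'$ is constant on $\Si^2$-orbits. Hence $\chi'=0$.

(4) Summands of reduced functions are reduced. By (3), an irreducible reduced
function equals $\chi_H$ for a unique $H$, and $\chi_H$ is reduced if and only
if $H\Si^2\not\cong H$. In that case $\chi_H$ is irreducible, because the
coefficients of its integer valued summands are integers and its own
coefficients are unique. The first assertion now follows from (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:length}]
(1) If $\chi=\length_kH$, then the exact extension of $H$ provides an integer
valued extension of $\chi$, and Crawley-Boevey's theorem applies. Conversely,
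given integers $a_H$, consider the functor $\bigoplus_HH^{a_H}$ and the ring
$\prod_H\End(H)$.

(2) One implication follows from (1). For the other, write
$\chi=\sum a_H\chi_H$ and set $m_H=a_H+a_{H\Si}$. The sum
$\sum m_H\chi_H=\chi+\chi\Si^{-1}$ is locally finite. Choose objects
$C_1,\dots,C_r$ spanning $K_0(\C)\otimes\bbQ$. By Theorem~\ref{th:int}(2), it
suffices to find a rational solution with bounded denominators of the system
\[b_H\ge0,\qquad b_H+b_{H\Si}=m_H,\qquad
\sum_Hb_H\chi_H(C_j)=\chi(C_j)\quad(1\le j\le r).\]
It has the real solution $a$. On the $\Si$-orbit of $H$, the middle equations
give $b_{H\Si^n}=c_n+(-1)^nb_H$ with fixed integers $c_n$. If the orbit has
odd length, then $b=a$ on it, and these numbers lie in $\frac12\bbZ$.
Otherwise $b_H$ is a parameter, and the inequalities confine it to a compact
interval with integer end points. Since $b\le m$, only finitely many
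parameters enter the last $r$ equations. For these we choose a rational point
of the resulting non-empty rational polytope. For all other parameters we
choose an end point.
\end{proof}

\section{Real valued functions}\label{se:real}

Let $\la$ be an additive function on an essentially small abelian category
$\A$. For a prime $p$ and an object $M$ set
\[\Delta_p(M)=\la(pM)-\la(p^2M)=\la(pM/p^2M)=\la(\Ker p^2/\Ker p),\]
where the kernels are those of multiplication on $M$. This number is additive
on direct sums. By the last two expressions it does not increase on passing
to quotients or subobjects. We call $\la$ \emph{squarefree} if $\Delta_p=0$
for all primes $p$.

\begin{thm}\label{th:ab}
There is an exact functor $T$ from $\A$ to a dimension category with
$\dim T=\la$ if and only if $\la$ is squarefree. Any two such functors are
equivalent.
\end{thm}

\subsection*{Generic cokernels}
We start with a real valued version of Crawley-Boevey's passage from
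characters to additive functions \cite{CB92,CB94a}; for module categories it
appears also in \cite[\S7]{Ma}.

\begin{lem}\label{le:char}
Let $\K$ be an essentially small additive category with cokernels. Let
$d\colon\Ob\K\to\bbR_{\ge0}$ be additive on direct sums, with
$d(Y)\le d(X)+d(Z)$ for every cokernel sequence $X\to Y\to Z\to0$. Then there
are an essentially small abelian category $\B$, a faithful additive function
$\mu$ on $\B$, and a right exact additive functor $Q\colon\K\to\B$ with
$\mu Q=d$, such that every object of $\B$ embeds into some $QX$. If $\K$ is
linear over a field, then so is $\B$.
\end{lem}

\begin{proof}
The finitely presented functors $\K\to\Ab$ form an abelian category
$\mathsf F$ whose projective objects are the representable functors. Each
object has a resolution
\[0\lto\Hom(Z,-)\lto\Hom(Y,-)\lto\Hom(X,-)\lto F\lto0\]
given by a cokernel sequence $X\to Y\to Z\to0$. Set
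$\mu(F)=d(X)-d(Y)+d(Z)\ge0$. This is well defined by Schanuel's lemma and
additive by the horseshoe lemma. Take $\B=(\mathsf F/\Ker\mu)^\op$ and
$QX=\Hom(X,-)$.
\end{proof}

Now let $\E$ and $\M$ be essentially small abelian categories with additive
functions $\e$ and $\la$. Let $\Phi\colon\E^\op\times\M\to\Ab$ be additive and
left exact in each variable. We write the actions of morphisms on $\Phi$ as
composition. Let $\K$ be the category of triples $(E,\phi,M)$ with
$\phi\in\Phi(E,M)$, where a morphism $(E,\phi,M)\to(E',\phi',M')$ is a pair
$u\colon E\to E'$, $v\colon M\to M'$ with $v\phi=\phi'u$.

By left exactness, $\phi$ induces a unique element of $\Phi(\Ker u,\Ker v)$,
and $\phi'$ induces a unique element of $\Phi(\Coker u,\Coker v)$. The
resulting triples are a kernel and a cokernel of $(u,v)$. So $\K$ is abelian,
and exactness is checked on the two components. We identify $M\in\M$ with the
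triple $(0,0,M)$.

The function $\delta(E,\phi,M)=\la(M)-\e(E)$ is additive on short exact
sequences, but may be negative. Following King \cite{Ki}, we call $X\in\K$
\emph{semistable} if $\delta(X)=0$ and $\delta(X')\ge0$ for all subobjects
$X'\subseteq X$. The function $d$ in the next proof is modelled on
Crawley-Boevey's formula for the asymptotic dimension of the space of maps to
a general representation of a quiver \cite{CB96}.

\begin{lem}\label{le:gen}
There are an essentially small abelian category $\B$, a faithful additive
function $\mu$ on $\B$, and an additive functor $Q\colon\K\to\B$ with the
following properties.
\begin{enumerate}
\item The restriction of $Q$ to $\M$ is exact, and $\mu(QM)=\la(M)$.
\item If $X=(E,\phi,M)$ and $L\subseteq M$ is a subobject such that $X/L$ is
semistable, then $QL\to QX$ is an isomorphism.
\item Every object of $\B$ embeds into some $QX$. If $\K$ is linear over a
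field, then so is $\B$.
\end{enumerate}
\end{lem}

\begin{proof}
Set
\[d(X)=\sup\{\delta(X'')\mid X''\text{ is a quotient of }X\}.\]
Then $0\le d(E,\phi,M)\le\la(M)$. If $X\to Y\to Z\to0$ is exact, then every
quotient of $Y$ is an extension of a quotient of $Z$ by a quotient of $X$.
Hence $d(Y)\le d(X)+d(Z)$. Taking direct sums of quotients shows that
equality holds for $Y=X\oplus Z$. So Lemma~\ref{le:char} provides $\B$, $\mu$
and a right exact $Q$ with $\mu Q=d$, and (3) holds.

(1) Clearly $d(M)=\la(M)$ for $M\in\M$. For an exact sequence
$0\to M'\to M\to M''\to0$, the value of $\mu$ on the kernel of $QM'\to QM$ is
therefore $\la(M')-\la(M)+\la(M'')=0$. So this kernel vanishes.

(2) Semistability gives $d(X/L)=0$. Thus $Q(X/L)=0$, and $QL\to QX$ is an
epimorphism. On the other hand,
\[\mu(QX)\ge\delta(X)=\delta(L)+\delta(X/L)=\la(L)=\mu(QL).\]
So the kernel vanishes as well.
\end{proof}

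\subsection*{Existence}

\begin{proof}[Proof of the first assertion of Theorem~\ref{th:ab}]
In a dimension category every morphism $f$ satisfies $fgf=f$ for some $g$.
Taking $f=p\cdot\id_M$ gives $pM=p^2M$ and $\Ker p=\Ker p^2$. So $\dim T$ is
squarefree for every exact $T$.

For the converse, assume first that $\A$ is linear over a field $k$. Choose
representatives $0\to L_i\to N_i\to P_i\to0$, $i\in I$, of all isomorphism
classes of short exact sequences. Let $\E$ be the category of finitely
supported families $(E_i)_{i\in I}$ of finite dimensional $k$-spaces. We
apply Lemma~\ref{le:gen} with $\M=\A$ and
\[\e(E)=\sum_i\la(P_i)\dim_kE_i,\qquad
\Phi(E,M)=\bigoplus_i\Hom_k(E_i,\Hom(N_i,M)).\]
Let $k_i\in\E$ be the space $k$ placed at $i$, and set
$X_i=(k_i,\id_{N_i},N_i)$. Then $X_i/L_i=(k_i,\pi_i,P_i)$, where
$\pi_i\colon N_i\to P_i$ is the projection, and $\delta(X_i/L_i)=0$. Since
$\pi_i$ is an epimorphism, every proper subobject of $X_i/L_i$ has zero first
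component. So $X_i/L_i$ is semistable, and the composite
\[QL_i\lto QN_i\lto QX_i\]
is an isomorphism.

We have found an exact functor from $\A$ to a $k$-linear abelian category
with a faithful additive function, which preserves the given function and
splits every short exact sequence of $\A$. Iterate this construction, working
with small categories, to obtain $\A\to\B_1\to\B_2\to\cdots$. The colimit
$\Sc$ is abelian, the functors $\B_n\to\Sc$ are exact, and each short exact
sequence in $\Sc$ is isomorphic to one coming from some $\B_n$. Hence all
these sequences split. The functions on the $\B_n$ make $\Sc$ a dimension
category, and $\A\to\Sc$ is the required functor.

Now let $\A$ be arbitrary and $\la$ squarefree. We may assume that $\la$ is
faithful. Then $pM=p^2M$ and $\Ker p=\Ker p^2$ on each object $M$. This gives
a natural decomposition $M=M_p\oplus pM$ with $M_p=\Ker p$. So $M\mapsto M_p$
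is an exact functor to the $\bbF_p$-linear abelian category $\A_p$ of objects
annihilated by $p$. Finite sums of the subobjects $M_p$ are direct, and
therefore
\[\la_0(M)=\la(M)-\sum_p\la(M_p)\]
defines an additive function. It vanishes on objects annihilated by a prime,
and hence on the Serre subcategory of objects annihilated by a positive
integer. So $\la_0$ descends to the corresponding quotient $\A_0$, which is
$\bbQ$-linear.

The first part of the proof gives exact functors $T_0\colon\A_0\to\Sc_0$ and
$T_p\colon\A_p\to\Sc_p$ realising $\la_0$ and $\la|_{\A_p}$. The objects of
finite total dimension in $\Sc_0\times\prod_p\Sc_p$ form a dimension
category, and we take $TM=(T_0M,(T_pM_p)_p)$.
\end{proof}

\subsection*{Uniqueness}

\begin{proof}[Proof of the second assertion of Theorem~\ref{th:ab}]
Let $T_i\colon\A\to\Sc_i$, $i=1,2$, be exact with $\dim T_1=\dim T_2$. For
$E\in\Sc_1$ and $M\in\Sc_2$ consider the tensor product
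\[\Psi(E,M)=\Hom(T_2-,M)\otimes_\A\Hom(E,T_1-).\]
The functor $\Hom(E,T_1-)$ is left exact. So it is the filtered colimit of
the functors $\Hom(A,-)$, indexed by the morphisms $u\colon E\to T_1A$, and
$\Psi(E,M)$ is the filtered colimit of the groups $\Hom(T_2A,M)$. This yields
the following form of Herzog's criterion \cite{He}.
\begin{itemize}
\item[($*$)] If $u\colon E\to T_1A$ and $v\colon T_2A\to M$ satisfy
$v\otimes u=0$, then there is a morphism $a\colon A'\to A$ such that $u$
factors through $T_1a$ and $v\circ T_2a=0$.
\end{itemize}

We apply Lemma~\ref{le:gen} to $\E=\Sc_1$ with its dimension, to
$\M=\Sc_1\times\Sc_2$ with the sum of the two dimensions, and to
\[\Phi(E,(M_1,M_2))=\Hom(E,M_1)\oplus\Psi(E,M_2).\]
This functor is exact in each variable, since all short exact sequences in
$\E$ and $\M$ split. For $A\in\A$ set
\[X_A=\big(T_1A,\ (\id,\id\otimes\id),\ (T_1A,T_2A)\big).\]
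This object is functorial in $A$, and so are its subobjects $(T_1A,0)$ and
$(0,T_2A)$. We claim that both quotients are semistable. They satisfy
$\delta=0$, because $\dim T_1A=\dim T_2A$.

A subobject of $X_A/(0,T_2A)$ is given by subobjects
$E'\subseteq M'\subseteq T_1A$, so it has $\delta\ge0$. A subobject of
$X_A/(T_1A,0)$ is given by $E'\subseteq T_1A$ and $M'\subseteq T_2A$ such that
$v\otimes u=0$, where $u\colon E'\to T_1A$ is the inclusion and
$v\colon T_2A\to T_2A/M'$ is the projection. With $a$ as in ($*$) we have
$E'\subseteq T_1(\Im a)$ and $T_2(\Im a)\subseteq M'$. Hence
\[\dim E'\le\dim T_1(\Im a)=\dim T_2(\Im a)\le\dim M',\]
which proves the claim. Thus we obtain natural isomorphisms
\[Q(T_1A,0)\cong QX_A\cong Q(0,T_2A).\]

The equalities $pX=p^2X$ and $\Ker p=\Ker p^2$ hold for all $X\in\K$, because
they hold on each component. So $X$ is the direct sum of an object on which
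$p$ is zero and one on which $p$ is invertible. The same is then true for
$QX$, and $\Delta_p(QX)=0$. By Lemma~\ref{le:gen}(3), the function $\mu$ is
squarefree. The first assertion of the theorem gives an exact functor
$T\colon\B\to\Sc$ with $\dim T=\mu$. Then $G_1=TQ(-,0)$ and $G_2=TQ(0,-)$
preserve dimensions, and $G_1T_1\cong G_2T_2$.
\end{proof}

\subsection*{Cohomological functors}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Let $\la$ be an extension of $\chi$. The triangle defining $C/n$ gives
\[\chi(C/n)=\la(h_C)-\la(nh_C)+\la(h_{\Si C})-\la(nh_{\Si C}),\]
and therefore
\[\chi(C/p^2)-\chi(C/p)=\Delta_p(h_C)+\Delta_p(h_{\Si C}).\]
Every object of $\Ab\C$ is a quotient of a representable functor. So the
condition on primes in (1) holds if and only if $\la$ is squarefree. Now
identify cohomological functors on $\C^\op$ with exact functors on
$(\Ab\C)^\op$. Part (1) follows from Proposition~\ref{pr:ext} and
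Theorem~\ref{th:ab}.

Additive functors between dimension categories are exact. By
Theorem~\ref{th:ab}, two cohomological functors are therefore equivalent if
and only if they induce the same additive function on $\Ab\C$. If $H$ induces
$\la$, then $H\oplus H\Si$ induces $\la+\la\Si$. So (2) and (3) follow from
Lemma~\ref{le:sym}.
\end{proof}

\subsection*{Sylvester rank functions}
A \emph{Sylvester matrix rank function} on $R$ assigns a non-negative real
number to each matrix over $R$. It satisfies $\rk(0)=0$, $\rk(1)=1$,
$\rk(\alpha\beta)\le\min(\rk\alpha,\rk\beta)$, and
\[\rk\begin{pmatrix}\alpha&\gamma\\0&\beta\end{pmatrix}\ge\rk\alpha+\rk\beta,
\qquad\text{with equality if }\gamma=0.\]
By Malcolmson's correspondence \cite[Proposition~1.3]{JL}, the rule
$d(\Coker\alpha)=m-\rk\alpha$ for $\alpha\colon R^n\to R^m$ defines a function
on finitely presented $R$-modules which satisfies the hypotheses of
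Lemma~\ref{le:char}.

\begin{proof}[Proof of Corollary~\ref{co:syl}]
In a regular ring we have $p=p^2u$ for some $u$, so the condition is
necessary. For the converse, apply Lemma~\ref{le:char} to the function $d$ on
finitely presented right modules. Since $Q$ is right exact,
$\mu(\Im Q\alpha)=\rk\alpha$ for each matrix $\alpha$. In particular
$\Delta_p(QR)=0$. Every object of $\B$ is a subquotient of some $(QR)^n$, so
$\mu$ is squarefree. Choose an exact functor $T\colon\B\to\Sc$ with
$\dim T=\mu$. The ring $U=\End(TQR)$ is von Neumann regular, and
$\beta\mapsto\dim\Im\beta$ is a Sylvester matrix rank function on $U$. Its
pullback along $R=\End(R)\to U$ is $\rk$.
\end{proof}

\section{The Morse inequalities}\label{se:morse}

Equation \eqref{eq:defect} prescribes $\la+\la\Si$ for any extension $\la$ of
$\chi$. To prove Theorem~\ref{th:morse} we first construct this sum and then
solve for $\la$.

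\subsection*{The defect of a triangle}
For rank functions, the following lemma is \cite[Theorem~A]{CGMZ}.

\begin{lem}\label{le:psi}
Let $\chi\colon\Ob\C\to\bbR$ be additive on direct sums. There is a
homomorphism $\psi\colon K_0(\Ab\C)\to\bbR$ such that
$\psi(F)=\chi(A)-\chi(B)+\chi(C)$ for each sequence \eqref{eq:five} given by
an exact triangle.
\end{lem}

\begin{proof}
For $f\colon X\to Y$ with cone $C_f$ set
$\theta(f)=\chi(Y)-\chi(C_f)+\chi(\Si X)$. We have to show that
$\psi(\Im h_f)=\theta(f)$ is well defined and additive on short exact
sequences.

The number $\theta(f)$ does not change when a zero morphism is added to $f$
as a direct summand. If $f$ and $f'\colon X'\to Y$ have the same image in
$h_Y$, then each factors through the other. So the morphisms $(f,0)$, $(f,f')$
and $(0,f')$ from $X\oplus X'$ to $Y$ are isomorphic, and
$\theta(f)=\theta(f')$. Dually, $\theta(f)=\theta(f')$ if $f$ and
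$f'\colon X\to Y'$ have the same kernel in $h_X$. If $f$ and
$f'\colon X'\to Y'$ merely have isomorphic images $F$, compare both with the
composite $h_X\to F\to h_{Y'}$. Thus $\psi$ is well defined.

Let $0\to F'\to F\to F''\to0$ be exact with $F=\Im h_f$. Embed $F''$ into
some $h_Z$ and extend $F\to h_Z$ to $h_g\colon h_Y\to h_Z$. Then
$F''=\Im h_{gf}$, and $F'$ is the kernel of $h_Y\to h_Z\oplus h_{C_f}$. The
octahedral axiom, applied to $Y\to Z\oplus C_f\to C_f$, shows that the cone
of $Y\to Z\oplus C_f$ is isomorphic to $C_{gf}$. Hence
\[\psi(F')=\chi(Y)-\chi(Z\oplus C_f)+\chi(C_{gf})=\theta(f)-\theta(gf)
=\psi(F)-\psi(F'').\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:morse}]
Let $V=\Hom(K_0(\Ab\C),\bbR)$, ordered by the values on objects, and let
$\psi\in V$ be as in Lemma~\ref{le:psi}. The Morse inequalities with $6n+3$
terms say that
\begin{equation}\label{eq:alt}
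\sum_{j=0}^{2n}(-1)^j\psi\Si^j\ge0\qquad\text{for all }n\ge0.
\end{equation}
Consider the order reversing affine bijection $\tau(v)=\psi-v\Si$ of $V$, and
set $s_n=\tau^n(0)$ for $n\in\bbZ$. Then $s_{n+1}-s_n=(-1)^n\psi\Si^n$. So
\eqref{eq:alt} gives $s_m\le s_n$ whenever $m$ is even and $n$ is odd. By
Lemma~\ref{le:inf} there exist
\[u=\sup_{m\text{ even}}s_m\qquad\text{and}\qquad w=\inf_{n\text{ odd}}s_n,\]
and $0\le u\le w$. The map $\tau$ interchanges $u$ and $w$. Therefore
$\la=\frac12(u+w)$ is an additive function with $\la+\la\Si=\psi$.

For any additive function $\la$ with this property, the function
$C\mapsto\la(h_C)$ is cohomological, and $e(C)=\chi(C)-\la(h_C)$ defines an
Euler characteristic by \eqref{eq:five}. This proves the first assertion. It
remains to achieve $e=0$ in the three cases.

In case (1) there is no non-zero Euler characteristic. In case (2) we take
instead $\la=\frac12\sum_{j=0}^{d-1}(-1)^j\psi\Si^j$. This function is
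non-negative, is $\Si^d$-invariant, and satisfies $\la+\la\Si=\psi$. So
$e=e\Si^d=-e$.

In case (3) note that $\chi(C)$ and $\la(h_C)$ both lie between $0$ and
$\psi(h_C)=\chi(C\oplus\Si C)$. Hence
\[|e(C)|=|e(\Si^nC)|\le\chi(\Si^n(C\oplus\Si C))\qquad\text{for all }n,\]
and $e=0$. If $\chi'$ is a $\Si^2$-invariant summand of $\chi$, then
$\chi'(C\oplus\Si C)=\chi'(\Si^n(C\oplus\Si C))$ has the same upper bound. So
$\chi$ is reduced.
\end{proof}

\subsection*{Comparison with earlier definitions}

\begin{rem}\label{re:krause}
Let $\chi\colon\Ob\C\to\bbN$ be additive on direct sums and satisfy
\eqref{eq:V}. The inequalities in \cite[Definition~1.3]{Kr} amount to the
existence, for each exact triangle, of numbers $r_i\ge0$ with
$\chi(X_i)=r_{i-1}+r_i$ for all $i\in\bbZ$. They imply \eqref{eq:M}, because
the sum there equals $r_{-1}+r_{2n}$. So the functions of \cite{Kr} are
cohomological and reduced, by Theorem~\ref{th:morse}. Conversely, an
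extension $\la$ provides such numbers, namely
$r_i=\la(\Im(h_{X_i}\to h_{X_{i+1}}))$. As \eqref{eq:V} passes to summands,
Theorem~\ref{th:int}(4) contains parts (2) and (3) of
\cite[Theorem~1.4]{Kr}.
\end{rem}

\begin{lem}\label{le:rank}
Let $\rho$ be a rank function and $e$ an Euler characteristic. If
$\chi=\rho+e$ is non-negative, then it satisfies \eqref{eq:M}. In particular,
every rank function is cohomological.
\end{lem}

\begin{proof}
The alternating sum over six consecutive terms vanishes for both $\rho$ and
$e$. So it suffices to consider sums with one, three or five terms. These
equal $\chi(X_0)$, $\rho(X_0)-\rho(X_1)+\rho(X_2)$ and $\chi(X_5)$. The last
assertion is case (2) of Theorem~\ref{th:morse}.
\end{proof}

Consequently, every rank function on a triangulated category that is linear
over a field is the dimension of a cohomological functor. This applies, for
instance, to the mass of a Bridgeland stability condition
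\cite[\S2.2]{CL}.

\section{Examples: perfect complexes}\label{se:ex}

The examples in this section show that the real coefficients, the
reducedness hypothesis and the Euler characteristic in our theorems are all
needed. Throughout, $k$ is a field.

\subsection*{Power series}

\begin{exm}\label{ex:dvr}
Let $\C$ be the category of perfect complexes over $A=k[[x]]$. For $j\ge1$
the functor $H_j=\Hom(-,A/x^j)$ is endofinite and indecomposable, with
$\chi_{H_j}=\dim_kH_j$. The functors $H_j\Si^n$ are pairwise non-isomorphic.
Consider the locally finite sums
\[\chi_j^+=\sum_{n\text{ even}}\chi_{H_j}\Si^n\qquad\text{and}\qquad
\chi_j^-=\sum_{n\text{ odd}}\chi_{H_j}\Si^n.\]
Then $\chi_j^+-\chi_j^-=je$, where $e\colon K_0(\C)\to\bbZ$ is the isomorphism
with $e(A)=1$.

Fix a finite set $J$ of positive integers and an integer $s$ with
$0\le s\le\sum_{j\in J}j$. The integer valued function
$\chi=se+\sum_{j\in J}\chi_j^-$ can be written as
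\[\chi=\sum_{j\in J}\big(t_j\chi_j^++(1-t_j)\chi_j^-\big)\qquad\text{for all
}t\in[0,1]^J\text{ with }\sum_{j\in J}jt_j=s.\]
So $\chi$ is cohomological, and by Theorem~\ref{th:int}(2) there are no other
decompositions. Those with integer coefficients correspond to the subsets of
$J$ with sum $s$.

For $J=\{1,2,3\}$ and $s=3$ we obtain a length function with two different
decompositions into irreducible functions. For $J=\{N\}$ and $s=1$, the least
positive multiple of $\chi$ which is the length of a cohomological functor is
$N\chi$.
\end{exm}

\subsection*{A Dynkin quiver}

\begin{exm}\label{ex:A3}
Let $\C$ be the bounded derived category of finite dimensional
representations of the quiver $1\to2\to3$. Consider the indecomposable
representations $M=(k\to k\to0)$ and $M'=(0\to k\to k)$, and the rank function
\[\rho(X)=\sum_{n\in\bbZ}\dim_k\Hom(\Si^nX,M\oplus M').\]
Write $(x_1,x_2,x_3)$ for the class of $X$ in $K_0(\C)=\bbZ^3$. The Euler
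form satisfies
\[\langle X,M\rangle=x_2\qquad\text{and}\qquad\langle X,M'\rangle=x_3-x_1.\]
An indecomposable object $X$ with $x_1\neq0$ has class $\pm(1,0,0)$,
$\pm(1,1,0)$ or $\pm(1,1,1)$. In each case $\rho(X)\ge1=|x_1|$. Therefore
\[\chi(X)=\rho(X)+x_1\]
takes values in $\bbN$, and it satisfies \eqref{eq:M} by
Lemma~\ref{le:rank}.

Suppose that $\chi$ is cohomological, say $\chi=\sum a_H\chi_H$. Comparing
with $\rho$ by Theorem~\ref{th:int}(2), we see that $a$ is supported on the
$\Si$-orbits of $h_M$ and $h_{M'}$, and that $a-1$ changes sign under $\Si$ on
these orbits. Then $x_1$ is a linear combination of $x_2$ and $x_3-x_1$, which
is false. So $\chi$ is not cohomological.
\end{exm}

\begin{rem}\label{re:CL}
Let $d$ be even and $\chi$ as in Example~\ref{ex:A3}. The assignment
\[X\longmapsto\sum_{i=0}^{d-1}\chi(\Si^{-i}X)q^i\in\bbZ[q]/(q^d-1)\]
has non-negative coefficients, is additive on direct sums, and turns $\Si$
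into multiplication by $q$. Its alternating sum over an exact triangle is a
non-negative multiple of $(1+q)(1+q^2+\dots+q^{d-2})$. Thus it satisfies the
axioms (Op1), (O2) and (Op3) of \cite[\S2.1]{CL}. We claim that it is not
induced by a $d$-periodic rank function on morphisms.

Indeed, let $r$ be the constant coefficient of such a rank function. By the
ideal condition (M5) of \cite{CL}, $r(f)$ depends only on $\Im h_f$. Given an
exact sequence $0\to F'\to F\to F''\to0$, the horseshoe lemma presents $F$ as
the image of a triangular matrix whose diagonal entries have images $F'$ and
$F''$, and the three cokernels form a short exact sequence. The triangular
inequality (M4) gives $r(F)\ge r(F')+r(F'')$, and likewise for the cokernels.
Additivity (M2) and the rank-nullity condition (M3) then force equality. So
$r$ would be an extension of $\chi$, contradicting Proposition~\ref{pr:ext}.
\end{rem}

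\appendix
\section{Infima of additive functions}

Let $\A$ be an essentially small abelian category, and order
$V=\Hom(K_0(\A),\bbR)$ by the values on objects. The following lemma is a
variant of Birkhoff's theorem on valuations of modular lattices. Closely
related statements are used in \cite{LZ} and \cite[\S7]{Ma} to show that
Sylvester rank functions form a Choquet simplex.

\begin{lem}\label{le:inf}
Every non-empty family in $V$ with a lower bound has an infimum, and every
non-empty family with an upper bound has a supremum.
\end{lem}

\begin{proof}
It is enough to treat infima. Given the family $(v_i)$, set
\[w(F)=\inf\sum_{j=1}^nv_{i_j}(F_j/F_{j-1}),\]
where the infimum is taken over all finite filtrations
$0=F_0\subseteq\dots\subseteq F_n=F$ and all choices of indices $i_j$. Then
$v\le w\le v_i$ for each lower bound $v$ and each $i$. So it remains to show
that $w$ belongs to $V$.

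Let $0\to F'\to F\to F''\to0$ be exact. Concatenating filtrations gives
$w(F)\le w(F')+w(F'')$. Conversely, a filtration of $F$ induces filtrations of
$F'$ and $F''$, and the $j$th factors of the three filtrations form a short
exact sequence. This gives the reverse inequality.
\end{proof}

\end{document}
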